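\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\title{A short proof that stability is not dense on $\mathbb{P}^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pk}{{\mathbb{P}^k}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\Omega}
\newcommand{\hold}{\mathcal{H}_d}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\bif}{Bif}
\DeclareMathOperator{\crit}{Crit}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Dujardin proved that the bifurcation locus has non-empty interior in the space of degree $d$
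holomorphic endomorphisms of $\mathbb{P}^k(\mathbb{C})$, for all $k\geq 2$ and $d\geq 2$.
We give a short proof of this theorem. A single construction covers all degrees and dimensions,
and it needs neither cone fields nor invariant manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In any holomorphic family of rational maps of the Riemann sphere, the dynamics on the Julia set is
structurally stable on a dense open set of parameters. This is the theorem of
Ma\~n\'e, Sad and Sullivan \cite{mss} and Lyubich \cite{lyubich}.
For an endomorphism $f$ of $\pk$, the role of the Julia set is taken by the support $J^*(f)$ of the
measure of maximal entropy, and the corresponding stability theory is due to Berteloot, Bianchi and Dupont
\cite{bbd}. It splits the space $\hold(\pk)$ of holomorphic endomorphisms of degree $d$ into an open
stability locus and a closed bifurcation locus $\bif$. Dujardin \cite{dujardin} showed that the first
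of these is no longer dense.

\begin{mainthm}[Dujardin]
For all $k\geq 2$ and $d\geq 2$, the set $\bif$ contains a non-empty open subset of $\hold(\pk)$.
\end{mainthm}

The method of \cite{dujardin} is to make the post-critical set meet a repeller contained in $J^*$, in a way
that survives perturbation. A topological argument achieves this when $k=2$ and $d\geq 3$. The full
statement is obtained from blenders, in the sense of Bonatti and D\'iaz \cite{bd}, with separate arguments
for $d=2$ and for $k\geq 3$. Blenders were then used by Taflin \cite{taflin} near all bifurcating products
of two polynomials, by Biebler \cite{biebler} near Latt\`es maps of large degree, and by Gauthier, Taflin and
Vigny \cite{gtv} to find open sets in the support of the bifurcation measure (see also \cite{gt}).
These works go beyond the Main Theorem in several directions, and they involve longer constructions.
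Bianchi and Taflin \cite{bt} exhibited a special family in which every parameter bifurcates.

\medskip

Our purpose is to prove the Main Theorem with as little as possible. We show that the polynomial map
\begin{equation}\label{eq:F}
F_\e(z,w_1,\ldots,w_{k-1})=\big(\la(z-z^d)+4\e w_1,\ \kappa(w_1-w_1^d),\ \ldots,\ \kappa(w_{k-1}-w_{k-1}^d)\big)
\end{equation}
is an interior point of $\bif$ for a suitable $\la$ close to $i$, for $\kappa$ large and for $\e>0$ small.

The overall strategy is that of \cite[\S4]{dujardin}. We also take from there the idea of adding a small
multiple of $w$ to a product map, and the use of a multiplier close to $i$, which appears there in degree 2.
Three changes make the proof short.

First, we choose $\kappa$ \emph{after} the number $n$ of iterations that bring the critical points of
$\la(z-z^d)$ to the fixed point $0$, and we follow the critical set along the branch $w\approx 0$, where the
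term $4\e w_1$ is negligible. The post-critical set then lands directly in the blender. This replaces the
hardest step in \cite{dujardin}, which involves an auxiliary periodic point, its strong unstable manifold, and
a further selection of parameters by a bifurcation argument.

Second, we impose no slope condition on the graphs that we iterate. They are bounded holomorphic functions on
a large polydisk, and only their values near the center matter, so the Schwarz lemma does the work of the cone
fields of \cite{dujardin, taflin}. The number of variables plays no role in this argument.

Third, two inverse branches suffice in every degree, and the covering property reduces to a remark about one
rectangle. Covering a rectangle by affine copies of itself is a known device for complex iterated function
systems, see Solomyak and Xu \cite{sx}.

\medskip

In \S\ref{sec:prel} we state the standard facts that we use and derive a criterion for bifurcation. The
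construction occupies \S\ref{sec:main}, and \S\ref{sec:further} contains two comments. No result of
\cite{dujardin} or of the later constructions is used.

\section{Preliminaries}\label{sec:prel}

\noindent{\bf Notation:} $\norm{\cdot}$ is the maximum norm, $D(a,r)$ is an open disk in $\cc$, and
$\crit(f)$ is the critical set of $f$. We view $\cc^k$ as an affine chart of $\pk$.

\subsection{Standard facts}\label{subs:facts}
Let $\mu_f$ be the measure of maximal entropy of $f\in\hold(\pk)$. We need three properties of its support
(see \cite[\S1]{ds} and \cite[\S2.4]{bbd}).
\begin{itemize}
\item[(J1)] $J^*(f)$ is compact and $f^{-1}(J^*(f))=J^*(f)$.
\item[(J2)] If an open set meets $J^*(f_0)$, then it meets $J^*(f)$ for all $f$ close to $f_0$.
\item[(J3)] If $f$ is a product of $k$ one-variable polynomials of degree $d$, then $J^*(f)$ is the product of
their Julia sets.
\end{itemize}
Property (J2) holds because $\mu_f$ depends continuously on $f$, and (J3) because the preimages of a generic
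point equidistribute towards $\mu_f$.

The bifurcation locus is the support of $dd^c$ of the sum of the Lyapunov exponents of $\mu_f$, viewed as a
function of $f$. In particular it is closed. For $n\geq 1$ put
$$V_n=\set{(f,x)\in\hold(\pk)\times\pk\ :\ x\in f^n(\crit(f))}.$$
This is an analytic hypersurface, being the image of the critical hypersurface under the finite map
$(f,x)\mapsto(f,f^n(x))$. Like the earlier proofs, we detect bifurcations through Misiurewicz parameters.

\begin{thm}[{\cite[Definition 1.5 and Theorem 1.6]{bbd}}]\label{thm:bbd}
Let $f\mapsto x(f)$ be a holomorphic map defined near $f_0$, such that $x(f)$ is a repelling periodic point of
$f$, of constant period, lying in $J^*(f)$. If the graph of $x$ meets $V_n$ at $(f_0,x(f_0))$ and is not
contained in $V_n$, then $f_0\in\bif$.
\end{thm}

We also use Rouch\'e's theorem in several variables \cite[\S10]{chirka}. Let $U\subset\cc^m$ be a polydisk and
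consider maps to $\cc^m$ that are holomorphic near $\overline U$. The number of zeros in $U$, counted with
multiplicity, stays constant along any continuous deformation that creates no zero on $\partial U$. When this
number is one, the zero is non-degenerate, so it depends holomorphically on any holomorphic parameter.

\subsection{Cantor repellers in $J^*$}\label{subs:cantor}
Let $B\subset\cc^k$ be a polydisk centered at $0$, let $U_0$, $U_1$ be open subsets of $B$, and let
$\om\subset\hold(\pk)$ be open and connected. Assume that for every $f\in\om$:
\begin{itemize}
\item[(H1)] for $s=0,1$, each $y\in\overline B$ has exactly one preimage $\psi_{s,f}(y)$ in $U_s$, counted with
multiplicity;
\item[(H2)] $J^*(f)\cap B\neq\emptyset$.
\end{itemize}
The point $\psi_{s,f}(y)$ depends holomorphically on $(f,y)$. Since $\psi_{s,f}(\overline B)$ is a compact subset
of $B$, the Schwarz lemma shows that $\psi_{s,f}$ contracts the Kobayashi distance of $B$ by a factor less
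than 1. Given a sequence $\sigma=(s_0,s_1,\ldots)$ of symbols $0$ and $1$, put
$$\Psi_{j,f}=\psi_{s_0,f}\circ\cdots\circ\psi_{s_{j-1},f}.$$
The compact sets $\Psi_{j,f}(\overline B)$ then decrease to a single point $x_\sigma(f)\in U_{s_0}$.

The next statement is a special case of the criterion of \cite[\S2.2]{dujardin}. In this setting it has a direct
proof.

\begin{prop}\label{prop:criterion}
Let $f_0, g\in\om$ and $n\geq 1$. Suppose that for some $\sigma$,
$$x_\sigma(f_0)\in f_0^n(\crit(f_0))\quad\text{and}\quad x_\sigma(g)\notin g^n(\crit(g)).$$
Then $f_0\in\bif$.
\end{prop}

\begin{proof}
For any $y\in B$ we have $x_\sigma(f)=\lim_j\Psi_{j,f}(y)$. Taking $y=0$ and using Montel's theorem, we see that
$x_\sigma$ is holomorphic on $\om$. Taking $y\in J^*(f)$ and using (J1), we see that $x_\sigma(f)\in J^*(f)$.
Both facts hold for every sequence of symbols.

Let $\sigma_j$ be the periodic sequence that repeats $s_0,\ldots,s_{j-1}$. The point $x_{\sigma_j}(f)$ is the
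attracting fixed point of $\Psi_{j,f}$, hence a repelling periodic point of $f$. As it lies in
$\Psi_{j,f}(\overline B)$, the maps $x_{\sigma_j}$ converge to $x_\sigma$ pointwise, and therefore locally
uniformly.

The set of $f\in\om$ such that $(f,x_\sigma(f))\in V_n$ is analytic and does not contain $g$. Since $\om$ is
connected, this set has empty interior. So if $h$ is a local equation of $V_n$ at $(f_0,x_\sigma(f_0))$, the
function $h(f,x_\sigma(f))$ vanishes at $f_0$ but not identically. By Hurwitz's theorem, for large $j$ the function
$h(f,x_{\sigma_j}(f))$ is not identically zero and vanishes at some $f_j$, with $f_j\to f_0$.
Theorem \ref{thm:bbd} gives $f_j\in\bif$, hence $f_0\in\bif$.
\end{proof}

\section{Robust bifurcations from a rectangle}\label{sec:main}

\subsection{Two lemmas in one variable}
For $\la\neq 0$ let $p_\la(z)=\la(z-z^d)$. Its critical points in $\cc$ are simple. They are the points $\zeta c$,
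where $c=d^{-1/(d-1)}$ and $\zeta^{d-1}=1$. For such $\zeta$ we have $p_\la(\zeta z)=\zeta p_\la(z)$, so all the
critical orbits are rotated copies of the orbit of $c$. Note also that
\begin{equation}\label{eq:escape}
\abs{p_\la(z)}\geq\abs{\la}\abs{z}\quad\text{when }\abs{z}\geq 2.
\end{equation}
The first lemma is an instance of the classical normal families argument.

\begin{lem}\label{lem:lambda}
There exist $\la\in D(i,\frac1{100})$ and $n\geq 1$ such that $\abs{\la}>1$ and $p_\la^n(c)=0$.
\end{lem}

\begin{proof}
Suppose that none of the functions $a_n(\la)=p_\la^n(c)$ vanishes on $D(i,\frac1{100})$. Since $p_\la(1)=0$, they also
omit the value $1$, so they form a normal family. When $\abs{\la}<1$, the fixed point $0$ attracts a critical point
\cite[Theorem 8.6]{milnor}, so $a_n(\la)\to 0$. By normality and the identity principle, $a_n\to 0$ on the whole disk.
This is absurd for $\abs{\la}>1$, because an orbit cannot converge to a repelling fixed point without landing on it.

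Thus $a_n(\la)=0$ for some $n$ and some $\la$ in the disk. Then $p_\la$ is post-critically finite, so each of its
cycles is superattracting or repelling \cite[Corollary 14.5]{milnor}. The fixed point $0$ has multiplier $\la\neq 0$,
hence $\abs{\la}>1$.
\end{proof}

The second lemma concerns the rectangle
$$R=\set{x+iy\ :\ -2\leq x\leq 4,\ -3\leq y\leq 5},$$
which has diameter $10$ and satisfies $\overline D(0,1)\subset R\subset D(0,7)$.

\begin{lem}\label{lem:rectangle}
For every $a\in R$ there exists $s\in\set{0,1}$ such that $\overline D(ia+4s,1)\subset R$.
\end{lem}

\begin{proof}
Write $a=x+iy$. Take $s=0$ if $y\leq 1$ and $s=1$ otherwise. The real part $4s-y$ of $ia+4s$ lies in $[-1,3]$, and
its imaginary part $x$ lies in $[-2,4]$.
\end{proof}

\subsection{An open set of bifurcations}
The homogeneous part of degree $d$ of the map $F_\e$ in \eqref{eq:F} vanishes only at the origin, so
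$F_\e\in\hold(\pk)$. The Main Theorem is therefore a consequence of the following result.

\begin{thm}\label{thm:main}
Let $\la$ be as in Lemma \ref{lem:lambda} and let $\kappa>1$ be large enough. Then for all sufficiently small $\e>0$,
the map $F_\e$ lies in the interior of $\bif$.
\end{thm}

\begin{proof}
Write $p=p_\la$, $q=p_\kappa$, $w=(w_1,\ldots,w_{k-1})$ and $Q(w)=(q(w_1),\ldots,q(w_{k-1}))$, so that
$$F_\e(z,w)=(p(z)+4\e w_1,\ Q(w)).$$
Let $n$ be given by Lemma \ref{lem:lambda}, and let $M$ be a Lipschitz constant for $p$ on $D(0,3)$. Choose
$0<\tau<\frac1{10}$ such that
\begin{equation}\label{eq:tau}
(M+5)^n\tau\leq 1,
\end{equation}
and such that for $s=0,1$ the disk $\overline D(s,\tau)$ contains no critical point of $t\mapsto t-t^d$, and no zero
other than $s$. Then take $\kappa$ so large that $\abs{q}>101$ on the boundaries of these two disks, and
$\abs{q(c)}\geq 2$. We will use the polydisks
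$$W=D(0,100)^{k-1}\quad\text{and}\quad W_s=D(s,\tau)^{k-1},\quad s=0,1.$$
By construction $Q$ has a single zero in $W_s$, which is non-degenerate, and $\norm{Q}>101$ on $\partial W_s$.

\medskip

\noindent{\bf Step 1:} the repeller.

Since $\abs{\la}>1$, there is $0<r<1$ such that $\abs{p}>r$ on $\partial D(0,r)$ and $0$ is the only zero of $p$ in
$D(0,r)$. Put
$$B=D(0,r)\times W\quad\text{and}\quad U_s=D(0,r)\times W_s.$$
The product map $F_0=(p,Q)$ has a single zero in $U_s$, which is non-degenerate, and $F_0(\partial U_s)$ is disjoint
from $\overline B$. By Rouch\'e's theorem, (H1) holds for all $f$ close to $F_0$. As $0$ is a repelling fixed point of
both $p$ and $q$, (J3) gives $0\in J^*(F_0)$. So by (J2), (H2) also holds near $F_0$. Fix a connected open
neighborhood $\om$ of $F_0$ in $\hold(\pk)$ on which (H1) and (H2) hold.

The polynomial $\la'\mapsto p_{\la'}^n(c)$ is not identically zero, since $p_1$ maps the interval $(0,1)$ into itself.
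Hence we can pick $\la'$ close to $\la$ such that $p_{\la'}^n(c)\neq 0$ and $g=(p_{\la'},Q)$ belongs to $\om$.
We claim that
\begin{equation}\label{eq:g}
x_\sigma(g)\notin g^n(\crit(g))\quad\text{for every }\sigma.
\end{equation}
Indeed, both maps $\psi_{s,g}$ preserve $\set{z=0}$, so $x_\sigma(g)$ is of the form $(0,w)$ with $\norm{w}<2$.
On the other hand, $g^n(\crit(g))\cap\cc^k$ is the union of the hyperplanes $\{z=\zeta p_{\la'}^n(c)\}$ and
$\set{w_j=\zeta q^n(c)}$, where $\zeta^{d-1}=1$, and $\abs{q^n(c)}\geq 2$ by \eqref{eq:escape}.

\medskip

\noindent{\bf Step 2:} images of graphs.

Let $0<\e<r/1000$ be small enough that $F_\e\in\om$. From now on $f\in\om$ is any map close enough to $F_\e$ to
have the following two properties, where we write $f=(f_1,f_2)$ with values in $\cc\times\cc^{k-1}$.
\begin{itemize}
\item[(a)] On $\overline D(0,3)\times\overline W$ we have $\abs{f_1(z,w)-p(z)-4\e w_1}\leq\tau\e$ and
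$\norm{f_2(z,w)-Q(w)}\leq 1$.
\item[(b)] $\crit(f)$ contains a graph $\set{z=\gamma_0(w)}$, where $\gamma_0$ is holomorphic near
$\overline{W_0}$ and $\abs{\gamma_0-c}\leq\tau\e$.
\end{itemize}
Property (b) holds near $F_\e$ by the implicit function theorem, because the Jacobian
$p'(z)q'(w_1)\cdots q'(w_{k-1})$ of $F_\e$ vanishes on $\set{c}\times\overline{W_0}$ with non-zero $z$-derivative.
We will show that every such $f$ belongs to $\bif$.

Let $s\in\set{0,1}$, and let $\gamma$ be holomorphic near $\overline{W_s}$ with values in $D(0,3)$. For $w\in W$ and
$u\in\partial W_s$, (a) gives
$$\norm{f_2(\gamma(u),u)-w-Q(u)}<101<\norm{Q(u)}.$$
By Rouch\'e's theorem the equation $f_2(\gamma(u),u)=w$ has a unique solution $u=u(w)$ in $W_s$, and this solution is
holomorphic in $w$. Define
$$T_s\gamma(w)=f_1\big(\gamma(u(w)),u(w)\big),\qquad w\in W.$$
Then the graph of $T_s\gamma$ over $W$ is contained in the image under $f$ of the graph of $\gamma$ over $W_s$.
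Since the first coordinate of $u(w)$ is within $\tau$ of $s$, (a) also gives
\begin{equation}\label{eq:T}
\abs{T_s\gamma(w)-p\big(\gamma(u(w))\big)-4s\e}\leq 5\tau\e\quad\text{for all } w\in W.
\end{equation}

\medskip

\noindent{\bf Step 3:} the post-critical set enters $\e R\times W$.

Starting from the function $\gamma_0$ in (b), put $\gamma_{j+1}=T_0\gamma_j$ for $0\leq j<n$. We check by induction that
these functions are well defined and that
$$\abs{\gamma_j-p^j(c)}\leq(M+5)^j\tau\e .$$
This is true for $j=0$. Assume it for some $j<n$. The orbit of $c$ is finite, so it lies in $D(0,2)$ by
\eqref{eq:escape}. In view of \eqref{eq:tau}, $\gamma_j$ takes its values in $D(0,3)$. So $\gamma_{j+1}$ is defined, and by
\eqref{eq:T} it differs from $p^{j+1}(c)$ by at most $M(M+5)^j\tau\e+5\tau\e\leq(M+5)^{j+1}\tau\e$.

For $j=n$ we get $\abs{\gamma_n}\leq\e$. Thus $\gamma_n$ maps $W$ into $\e R$, and its graph is contained in
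$f^n(\crit(f))$.

\medskip

\noindent{\bf Step 4:} it can be kept there forever.

We claim that \emph{for every holomorphic $\gamma:W\to\e R$ there is $s\in\set{0,1}$ such that $T_s\gamma$ again maps
$W$ into $\e R$.} By Lemma \ref{lem:rectangle} we can choose $s$ so that
$$\overline D\big(i\gamma(0)+4s\e,\ \e\big)\subset\e R.$$
Let $w\in W$ and $z=\gamma(u(w))$. We have $\abs{\gamma-\gamma(0)}\leq 10\e$ on $W$ and $\norm{u(w)}<2$, so the Schwarz
lemma yields
$$\abs{z-\gamma(0)}\leq 10\e\cdot\frac{2}{100}=\frac{\e}{5}.$$
Since $\abs{z}<7\e$ and $\e<\frac1{1000}$, we also have
$$\abs{p(z)-iz}\leq\frac{7\e}{100}+2(7\e)^2\leq\frac{\e}{5}.$$
Together with \eqref{eq:T} these bounds give
$$\abs{T_s\gamma(w)-i\gamma(0)-4s\e}\leq\frac{\e}{5}+\frac{\e}{5}+5\tau\e<\e,$$
which proves the claim.

Apply the claim repeatedly, starting from $\gamma_n$. This produces a sequence $\sigma=(s_0,s_1,\ldots)$ and graphs
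$\Gamma_0,\Gamma_1,\ldots$ contained in $\e R\times W\subset B$, with
$$\Gamma_0\subset f^n(\crit(f))\quad\text{and}\quad\Gamma_{j+1}\subset f(\Gamma_j\cap U_{s_j}).$$
By (H1), the second inclusion means that $\psi_{s_j,f}(\Gamma_{j+1})\subset\Gamma_j$. Hence
$\Psi_{j,f}(\Gamma_j)\subset\Gamma_0$ for all $j$. These non-empty sets converge to $x_\sigma(f)$, and $f^n(\crit(f))$ is
closed, so $x_\sigma(f)\in f^n(\crit(f))$. By \eqref{eq:g} and Proposition \ref{prop:criterion}, $f\in\bif$.
\end{proof}

\section{Further considerations}\label{sec:further}

\subsection{Smaller parameter spaces}
Theorem \ref{thm:bbd} is valid in any holomorphic family, and the only specific maps that we used are of the form
$(p_{\la'}(z)+4\e w_1,Q(w))$, with $(\la',\e)$ close to $(\la,0)$. The proof therefore applies to every complex
submanifold of $\hold(\pk)$ containing these maps. One example is the space of polynomial maps of $\cc^k$ of degree $d$
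that extend holomorphically to $\pk$.

\subsection{What is given up}
Our lower bound on $\kappa$ depends on $n$, hence on $p$. In \cite[\S4.3]{dujardin} the corresponding bound depends only
on the degree, and this uniformity is used there to reach products with a neutral fixed point. In \cite{taflin} the second
factor is an arbitrary polynomial. The argument above does not recover these refinements, which the Main Theorem does not
require.

\end{document}
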